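\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}

\title{Edge-statistics in hypergraphs of growing uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ind_r(k,\ell)$ be the largest possible proportion of $k$-vertex sets spanning exactly $\ell$ edges in a large $r$-uniform hypergraph. Jain, Kwan, Mubayi, and Tran proved that $\ind_r(k,\ell)\le 1/e+o(1)$ for all $0<\ell<\binom kr$, when $r$ is fixed and $k\to\infty$. For polynomially large $r$, this was known only for $\ell$ within $o(k/r)$ of an endpoint.

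We prove the bound for every $0<\ell<\binom kr$ and every $r\le k^\gamma$, where $\gamma<1/8$ is any constant. We also show that $\ind_r(k,\ell)$ tends to zero when $\ell/\binom kr$ is bounded away from $0$ and $1$ and $r=o(k^{1/5})$. The proofs replace polynomial Littlewood--Offord inequalities, which lose a factor exponential in $r$, by a restriction lemma that loses only a polynomial factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_r(n,k,\ell)$ denote the largest number of $k$-vertex sets that can span exactly $\ell$ edges in an $r$-uniform hypergraph with $n$ vertices. The ratio $N_r(n,k,\ell)/\binom nk$ cannot increase with $n$, so we may put
\[
\ind_r(k,\ell)=\lim_{n\to\infty}\frac{N_r(n,k,\ell)}{\binom nk}.
\]
This equals $1$ when $\ell$ is $0$ or $\binom kr$. Passing to the complement shows that it is unchanged when $\ell$ is replaced by $\binom kr-\ell$.

Alon, Hefetz, Krivelevich, and Tyomkyn~\cite{AHKT} conjectured that for graphs every other value of $\ell$ satisfies
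\begin{equation}\label{eq:conj}
\ind_r(k,\ell)\le 1/e+o(1)\qquad\text{as }k\to\infty,
\end{equation}
and they raised the same problem for hypergraphs. The constant cannot be lowered for any $r<k$, since a random hypergraph of density $\binom kr^{-1}$ shows that $\ind_r(k,1)>1/e$.

The case $r=2$ was settled by the combined work of Kwan, Sudakov, and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever, and Truji\'c~\cite{MMNT}. Jain, Kwan, Mubayi, and Tran~\cite{JKMT} then proved \eqref{eq:conj} for each fixed $r$. More recently, Grebennikov and Kwan~\cite{GK} improved the constant for graphs outside the extremal cases. For each fixed $r$, they also described the values of $\ell$ at which $\ind_r(k,\ell)$ is not small.

Much less is known when $r$ grows with $k$. The arguments in \cite{FS,MMNT} tolerate growing $r$, but give \eqref{eq:conj} only for $\ell=o(k/r)$. The general results in \cite{JKMT,GK} rely on Littlewood--Offord inequalities for polynomials of degree $r$ with many disjoint monomials. Such inequalities necessarily need exponentially many monomials (see \cite{MNV,Gre}), so they give no information once $r$ is much larger than $\log k$. Our main result is that \eqref{eq:conj} survives into the polynomial range.

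\begin{theorem}\label{thm:main}
Fix $0<\gamma<1/8$ and $\eps>0$, and let $k$ be large enough in terms of $\gamma$ and $\eps$. Then for all $1\le r\le k^\gamma$ and $0<\ell<\binom kr$,
\[
\ind_r(k,\ell)\le 1/e+\eps .
\]
\end{theorem}

In particular, in this range every $r$-uniform hypergraph on $k$ vertices, other than the empty and complete ones, has inducibility at most $1/e+\eps$. The proof is self-contained, so it also gives a new proof for fixed $r$.

Some restriction on $r$ is needed, as we explain in Section~\ref{sec:concluding}. We do not determine the exact range of $r$ in which \eqref{eq:conj} holds, and we do not claim that the exponent $1/8$ is optimal.

\subsection{Stronger bounds in the bulk}
Suppose that $\ell/\binom kr$ lies in $[\alpha,1-\alpha]$. For fixed $r$, the optimal bound $\ind_r(k,\ell)=O_r((\alpha k)^{-1/2})$ is due to Kwan and Sauermann~\cite{KS} when $r=2$. In general it follows from \cite{JKMT} and the recent solution of the polynomial Littlewood--Offord problem presented by Grebennikov~\cite{Gre}. Our second result has a worse exponent, but depends polynomially on $r$.

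\begin{theorem}\label{thm:bulk}
Let $1\le r<k$ and $0<\alpha\le1/2$, and suppose that $\alpha\binom kr\le\ell\le(1-\alpha)\binom kr$. Then, with an absolute implied constant,
\[
\ind_r(k,\ell)=O\bigg(\Big(\frac{r^5}{\alpha k}\Big)^{1/4}\bigg).
\]
\end{theorem}

\subsection{Proof ideas}
Our plan is the one that Grebennikov and Kwan~\cite[Section 4]{GK} use for graphs when $\ell$ is near a multiple of $k$. They show that the edge count is anticoncentrated unless some vertices have very large degree. They isolate these vertices using a gap in the degree sequence, and finish with an antichain argument and a comparison with the Poisson distribution. For large $r$, each step needs a new implementation. In particular, our high-degree vertices depend on the sample.

First, we prove that a low-degree polynomial which vanishes at a random point usually vanishes \emph{identically} on a large random box around that point (Proposition~\ref{prop:box}). This plays the role of the structure theorem \cite[Theorem 7.2]{GK}. It resembles H\aa stad's switching lemma~\cite{Has} and the restriction lemma of Kabanets, Kane, and Lu~\cite{KKL}. Its proof combines noise stability, in the spirit of \cite{Gre,OAI}, with a second-moment planting argument like the one used for the spread lemma in \cite{MNSZ}.

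Second, we use the exact identities that hold on such a box. If the box contains an edge, we can extrapolate from the edge count to that single edge and reach a contradiction. If it contains a minimal set of unusually large codegree, then a certain alternating sum of edge counts is positive, although it ought to vanish. Together these force a vertex of large degree.

Third, we show that a vertex of large degree implies the bound $1/e$. We order the sample randomly and delete the last vertex of large degree; related deletion arguments appear in \cite{FS,MMNT,FKS}. When the degree sequence has a gap, the ways of refilling the hole form disjoint families with Poisson weights. A second-moment estimate shows that a gap is present at most scales.

\subsection*{Organisation of the paper}
Section~\ref{sec:box} proves the restriction lemma. Section~\ref{sec:small} shows that small samples rarely span an edge, and deduces Theorem~\ref{thm:bulk}. Section~\ref{sec:find} finds a vertex of large degree, and Section~\ref{sec:poisson} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:concluding} discusses the range of $r$.

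\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $(n)_j=n(n-1)\cdots(n-j+1)$. Constants in $O(\cdot)$ are absolute. Throughout, $(\Omega,\mu)$ is a finite probability space with $\mu(z)>0$ for all $z$, and $\delta_z$ is the point mass at $z$. A function on $\Omega^k$ has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ coordinates.

\section{Polynomials on a random box}\label{sec:box}

We begin with a noise stability estimate, whose important feature is that it does not depend on the number of polynomials. Up to the constant, it can be derived from the estimate for rational functions in \cite[Lemma 2.1]{Gre}. We give a direct proof, based on a dimension count of the same kind.

\begin{lemma}\label{lem:label}
Let $g_1,\dots,g_M:\Omega^k\to\RR$ have degree at most $d$. Let the \emph{label} $\mc L(X)$ be the least $j$ with $g_j(X)\ne0$, or $\infty$ if there is none. Let $X\sim\mu^k$, and obtain $Y$ from $X$ by resampling each coordinate independently with probability $q\in(0,1/2)$. Then
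\[
\PP[\mc L(X)\ne\mc L(Y)]\le6d\sqrt q .
\]
\end{lemma}

\begin{proof}
Take two independent samples for each coordinate, and let $\xi\in\{0,1\}^k$ choose between them. If $\xi$ is uniform and $\xi'$ is obtained by flipping each bit with probability $q$, then the two chosen sequences are distributed as $(X,Y)$. After conditioning on the samples, each $g_j$ is a polynomial of degree at most $d$ in $\xi$. So it suffices to treat polynomials on $\{0,1\}^k$ under this bit-flip noise.

For $t>0$, put $F=(tg_1,\dots,t^Mg_M,t^{M+1})$ and $u=F/|F|$, where $|\cdot|$ is the Euclidean norm. Let $\theta=\sqrt{q/(1-q)}$ and $\rho=(1-\theta)/(1+\theta)$. Define
\[
T(\xi,\xi')=\Big(\frac{1+\rho}2\Big)^{k-h}\Big(\frac{1-\rho}2\Big)^h,\qquad A(\xi,\xi')=T(\xi,\xi')\,\langle u(\xi),u(\xi')\rangle,
\]
where $h$ is the Hamming distance between $\xi$ and $\xi'$. The matrix $T$ acts as $\rho^j$ on Fourier level $j$. Also, $T(\xi,\xi')^2/(1+\rho^2)^k$ is exactly the probability of the pair $(\xi,\xi')$.

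The space $V_j=\{|F|g:\deg g\le j\}$ has dimension $\sum_{i\le j}\binom ki$. Hence there is an orthonormal basis $(\varphi_S)_{S\subseteq[k]}$ of $\RR^{\{0,1\}^k}$ with $\varphi_S\in V_{|S|}$. For every coordinate $u_a$ of $u$, the function $\varphi_Su_a$ is a polynomial of degree at most $|S|+d$. Therefore
\[
\langle\varphi_S,A\varphi_S\rangle=\sum_a\langle\varphi_Su_a,T(\varphi_Su_a)\rangle\ge\rho^{|S|+d}\sum_a\|\varphi_Su_a\|_2^2=\rho^{|S|+d}.
\]
The sum of the squared entries of $A$ is the same in every orthonormal basis, so
\[
(1+\rho^2)^k\,\EE\big[\langle u(\xi),u(\xi')\rangle^2\big]\ge\sum_S\rho^{2|S|+2d}=\rho^{2d}(1+\rho^2)^k.
\]
As $t\to0$, the quantity $\langle u(\xi),u(\xi')\rangle^2$ tends to the indicator that the two labels agree. They therefore differ with probability at most $1-\rho^{2d}\le4d\theta\le6d\sqrt q$.
\end{proof}

\begin{definition}
Let $X=(x_1,\dots,x_k)\sim\mu^k$, and let $y_{i,a}$, for $i\in[k]$ and $a\in[m]$, be further independent samples from $\mu$. For $W\subseteq[k]$, the \emph{box} around $X$ is the product set whose $i$th factor is $\{x_i,y_{i,1},\dots,y_{i,m}\}$ if $i\in W$, and $\{x_i\}$ otherwise. If $W$ is an independent uniformly random $s$-subset of $[k]$, we call this a \emph{random $(s,m)$-box}.
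\end{definition}

\begin{proposition}\label{prop:box}
Let $g:\Omega^k\to\RR$ have degree at most $d$, where $d\ge1$. The probability that $g(X)=0$ but $g$ is not identically zero on a random $(s,m)$-box around $X$ is at most $100\sqrt{d^3ms/k}$.
\end{proposition}

\begin{proof}
Put $\delta=2s/k$ and $q=dm\delta$. We may assume that $q<1/2$, as otherwise the bound exceeds $1$. Let $W$ include each index independently with probability $\delta$. Let $\mc B$ be the event in the statement for this $W$, and put $\beta=\PP[\mc B]$. Since $|W|\ge s$ with probability at least $1/2$, and $\mc B$ is increasing in $W$, it suffices to prove that $\beta\le5\eta$, where $\eta=6d\sqrt q$.

Write $\mc O=(W,(y_{i,a}))$. A \emph{move} is a map $\pi:T\to[m]$ with $T\subseteq W$. We write $X^\pi$ for the result of replacing $x_i$ by $y_{i,\pi(i)}$ for each $i\in T$. List the moves in non-decreasing order of $|T|$, and let $\pi$ be the first one with $g(X^\pi)\ne0$. On $\mc B$ this move exists. Its domain $T$ has size at most $d$: the alternating sum of $g$ over all restrictions of $\pi$ equals $\pm g(X^\pi)$, whereas such sums vanish when $|T|>d$.

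Obtain $Y$ from $X$ by resampling at rate $q$, independently of $\mc O$. For fixed $\mc O$, the move $\pi$ is a label in the sense of Lemma~\ref{lem:label}. Applying the lemma to this label, and also to the single function $g$, gives
\begin{equation}\label{eq:two}
\PP[\mc B\text{ and }g(Y^\pi)\ne0]\ge\beta-\eta,\qquad \PP[g(X)=0\ne g(Y)]\le\eta,
\end{equation}
where $\pi$ is the move determined by $X$ and $\mc O$.

We now compare $Y^\pi$ with $Y$. On $\mc B$, write $z_i=y_{i,\pi(i)}$. Given $X$ and $\mc O$, the density of the law of $Y^\pi$ with respect to the law of $Y$ is
\[
L_{\mc O}(Y)=\prod_{i\in T}\frac{\one[Y_i=z_i]}{\PP[Y_i=z_i\mid X]}.
\]
Set $L_{\mc O}=0$ outside $\mc B$. Let $L=L(X,Y)$ be the average of $L_{\mc O}$ over $\mc O$, and note that $L=0$ unless $g(X)=0$. By \eqref{eq:two} and Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\beta-\eta\le\EE\big[L\,\one[g(X)=0\ne g(Y)]\big]\le\sqrt{\eta\,\EE[L^2]}.
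\end{equation}
Let $\mc O'$ be an independent copy of $\mc O$, with primes marking the associated objects. If $\mc B$ holds for both, then
\[
\EE_Y[L_{\mc O}L_{\mc O'}]=\prod_{i\in T\cap T'}\frac{\one[z_i=z_i']}{\PP[Y_i=z_i\mid X]}\le\prod_{i\in T}\Big(1+\frac{\one[i\in W']\cdot|\{a:y'_{i,a}=z_i\}|}{q\,\mu(z_i)}\Big).
\]
Given $X$ and $\mc O$, the factors on the right are independent, each with mean $1+m\delta/q=1+1/d$. Thus $\EE[L^2]\le\beta(1+1/d)^d\le e\beta$. Now \eqref{eq:cs} gives $\beta-\eta\le\sqrt{e\beta\eta}$, which forces $\beta\le5\eta$.
\end{proof}

\section{Small samples span no edges}\label{sec:small}

From now on we sample with replacement. Fix a symmetric function $c:\Omega^r\to\{0,1\}$. A finite sequence $X$ of points of $\Omega$ defines a hypergraph on its positions, whose edges are the $r$-sets of positions on which $c$ equals $1$. Write $e(X)$ for the number of edges. On $\Omega^k$ this is a symmetric function of degree at most $r$, so in a random $(s,m)$-box we may take $W=[s]$.

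Given a hypergraph on $n$ vertices, let $\mu$ be uniform on its vertices and let $c$ be the indicator of its edges. Then $X\sim\mu^k$ has distinct entries with probability tending to $1$ as $n\to\infty$. So, to bound $\ind_r(k,\ell)$, it suffices to bound $\PP[e(X)=\ell]$ uniformly in $\Omega$, $\mu$, and $c$. By taking complements, we assume throughout that $1\le\ell\le\frac12\binom kr$.

\begin{proposition}\label{prop:small}
Let $r\le s\le k$ and $m\ge1$. Let $Q_s$ be the probability that $s$ independent samples from $\mu$ span at least one edge. Then
\[
\PP[e(X)=\ell]\cdot Q_s=O\bigg(\sqrt{\frac{r^3ms}k}+\frac rm+\frac{r^2}k\bigg).
\]
\end{proposition}

The main step is to show that the edge count is rarely constant on a box containing a prescribed edge.

\begin{lemma}\label{lem:extrapolate}
Fix $z\in\Omega^r$ with $c(z)=1$. Let $y_{i,a}$, for $i\in[r]$ and $a\in[m]$, and $x_{r+1},\dots,x_k$ be independent samples from $\mu$. The probability that the edge count is identically $\ell$ on
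\[
\prod_{i\le r}\{z_i,y_{i,1},\dots,y_{i,m}\}\times\prod_{i>r}\{x_i\}
\]
is $O(r/m+r^2/k)$.
\end{lemma}

\begin{proof}
We may assume that $r/m$ and $r^2/k$ are at most $1/6$; in particular, $k\ge6r$. For signed measures $\tau_1,\dots,\tau_r$ on $\Omega$, write $c(\tau_1\cdots\tau_r)$ for the integral of $c$ against their product. The order of the factors does not matter, and we extend this notation linearly.

Let $\alpha_i=\frac1m\sum_a\delta_{y_{i,a}}$ for $i\le r$, and $\alpha_i=\delta_{x_i}$ for $i>r$. Define
\[
\Gamma=\sum_{J\subseteq[r]}\binom{k-|J|}{r-|J|}^{-1}\sum_{\substack{R\subseteq[k]\setminus J\\|R|=r-|J|}}c\Big(\prod_{i\in J}(\delta_{z_i}-\alpha_i)\prod_{i\in R}\alpha_i\Big).
\]
The inner sum is the integral of the edge count against the product measure with factors $\delta_{z_i}-\alpha_i$ for $i\in J$ and $\alpha_i$ for $i\notin J$. Indeed, the former factors have total mass zero, so only $r$-sets containing $J$ contribute. Hence, on the event in the statement, the terms with $J\ne\emptyset$ vanish and
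\[
\Gamma=\ell\Big/\binom kr\le1/2 .
\]
We show that $\Gamma$ is in fact usually close to $1$.

Write $\alpha_i=\mu+\beta_i$, so that the $\beta_i$ are independent and have mean zero. Expanding gives
\begin{equation}\label{eq:expand}
\Gamma=\sum_{K,Q}(-1)^{|K|}\,c\Big(\sigma_{K,Q}\prod_{i\in K\cup Q}\beta_i\Big).
\end{equation}
Here the sum runs over disjoint sets $K\subseteq[r]$ and $Q\subseteq[k]$ with $|K|+|Q|\le r$. Writing $q=|Q|$, the coefficients are
\[
\sigma_{K,Q}=\sum_{\substack{K\subseteq J\subseteq[r]\setminus Q\\|J|\le r-q}}\frac{(r-|J|)_q}{(k-|J|)_q}\;\mu^{r-|J|-q}\prod_{i\in J\setminus K}(\delta_{z_i}-\mu).
\]
In particular, $\sigma_{K,\emptyset}=\prod_{i\in[r]\setminus K}\delta_{z_i}$, and so $\EE[\Gamma]=c(z)=1$.

\begin{claim}\label{cl:norm}
Up to reordering factors, $\sigma_{K,Q}$ is a signed measure of total variation at most $(2r/k)^q$.
\end{claim}

\begin{proof}[Proof of claim]
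This is clear for $q=0$, so let $q\ge1$. The number $(r-|J|)_q$ counts the ordered $q$-tuples $D$ of distinct elements of $[r]\setminus J$. Also,
\[
\frac1{(k-|J|)_q}=\frac1{(q-1)!}\int_0^1\lambda^{k-|J|-q}(1-\lambda)^{q-1}\,d\lambda .
\]
Fix $D$ and sum over $J$ first. This expresses $\sigma_{K,Q}$ as a sum of at most $r^q$ terms, each of the form
\[
\int_0^1\frac{\lambda^{k-|K|-q}(1-\lambda)^{q-1}}{(q-1)!}\;\mu^{|([r]\cap Q)\setminus D|}\prod_{i\in[r]\setminus(K\cup Q\cup D)}\Big(\mu+\frac{\delta_{z_i}-\mu}{\lambda}\Big)\,d\lambda .
\]
The last product has at most $r-|K|$ factors, each of total variation at most $2/\lambda-1\le\lambda^{-2}$. By the same integral formula, each term has total variation at most $1/(k-2r)_q\le(2/k)^q$.
\end{proof}

Let $H\subseteq[k]$, and let $\varphi$ be a function on $\Omega^H$ with $|\varphi|\le1$. Then the integral of $\varphi$ against $\prod_{i\in H}\beta_i$ has $L^2$ norm at most $m^{-|H\cap[r]|/2}$. To see this, let $\varphi^\circ$ be the orthogonal projection of $\varphi$ onto the functions with mean zero in each variable. The integral is an average of $m^{|H\cap[r]|}$ pairwise orthogonal random variables, each a copy of $\varphi^\circ$, and $\|\varphi^\circ\|_2\le1$.

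Now group the terms of \eqref{eq:expand} according to $H=K\cup Q$. Different groups are orthogonal. By Claim~\ref{cl:norm}, the group indexed by $H$ has $L^2$ norm at most
\[
\Big(\frac{1+2r/k}{\sqrt m}\Big)^{|H\cap[r]|}\Big(\frac{2r}k\Big)^{|H\setminus[r]|}.
\]
Summing the squares over non-empty $H$, we obtain
\[
\Var[\Gamma]\le(1+4/m)^r(1+4r^2/k^2)^k-1=O(r/m+r^2/k).
\]
Chebyshev's inequality now bounds $\PP[\Gamma\le1/2]$ as required.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:small}}]
Take a random $(s,m+1)$-box around $X$ with $W=[s]$, and index the alternatives by $a\in\{0,\dots,m\}$. Let $\mc A$ be the event that $(y_{1,0},\dots,y_{s,0})$ spans an edge. It has probability $Q_s$ and is independent of $X$.

Condition on an outcome of $(y_{i,0})_{i\le s}$ in $\mc A$, and use one of its edges as $z$ in Lemma~\ref{lem:extrapolate}. This shows that the edge count is identically $\ell$ on the box with conditional probability $O(r/m+r^2/k)$. On the other hand, apply Proposition~\ref{prop:box} to the function $e(\cdot)-\ell$. The probability that $e(X)=\ell$ while the edge count is non-constant on the box is $O(\sqrt{r^3ms/k})$. These two events cover $\mc A\cap\{e(X)=\ell\}$.
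\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bulk}}]
Let $P=\PP[e(X)=\ell]$. We may assume that $P>0$ and $r^5\le\alpha k$. The probability that $r$ samples form an edge is $\EE[e(X)]/\binom kr\ge\alpha P$. Put $s=r\lceil1/(\alpha P)\rceil$. If $s>k$, then $P\le2r/(\alpha k)$, and we are done.

Otherwise, splitting $s$ samples into blocks of size $r$ shows that $Q_s\ge1-1/e$. Apply Proposition~\ref{prop:small} with $m=\lceil Cr/P\rceil$, where the constant $C$ is large enough to absorb the term $r/m$ into the left side. We get
\[
P=O\bigg(\frac1P\sqrt{\frac{r^5}{\alpha k}}+\frac{r^2}k\bigg),
\]
and the result follows.
\end{proof}

\section{Finding a vertex of large degree}\label{sec:find}

Fix $0<\gamma<1/8$ and suppose that $r\le k^\gamma$. Asymptotic notation now refers to $k\to\infty$, uniformly in $r,\ell,\Omega,\mu,c$. Put $\zeta=(1-8\gamma)/10$ and
\[
m=\lceil k^{\gamma+\zeta}\rceil,\qquad s_0=\lceil k^{1-4\gamma-2\zeta}\rceil,\qquad s=\lceil k^{1-3\gamma-\zeta}\rceil,\qquad p=k^{-6\gamma-4\zeta}.
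\]
Then $s_0\le s$, and all of the following quantities tend to zero:
\begin{equation}\label{eq:parameters}
\frac rm,\quad\frac{r^3ms_0}k,\quad\frac{r^3s}k,\quad\frac r{s_0},\quad\frac{rpk}{s_0},\quad\frac{pk^2}{s^2},\quad\frac{r^2}{pk}.
\end{equation}

\begin{proposition}\label{prop:find}
Suppose that $\PP[e(X)=\ell]\ge1/e$. Then the probability that $e(X)=\ell$ and all vertices of $X$ have degree less than $p\ell/2$ is $o(1)$.
\end{proposition}

We use the following standard second-moment calculation (compare \cite{MNSZ}).

\begin{lemma}\label{lem:plant}
Let $r<t\le N$ and $D=N/(t-r)$. Let $T$ be a random subset of $[N]$ of size at most $r$, and let $T'$ be an independent copy. Sample $T$, and then choose $A$ uniformly among the $t$-subsets of $[N]$ containing $T$. The total variation distance between the law of $A$ and the uniform distribution on $t$-subsets is at most
\[
\bigg(\EE\sum_{\emptyset\ne J\subseteq T\cap T'}D^{|J|}\bigg)^{1/2}.
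\]
\end{lemma}

\begin{proof}
Put $\pi_j=(t)_j/(N)_j$. The density of the law of $A$ is $L(A)=\EE_T[\one[T\subseteq A]/\pi_{|T|}]$. Since $\pi_{j+1}/\pi_j$ is non-increasing in $j$, under the uniform distribution we have
\[
\EE[L^2]=\EE\Big[\frac{\pi_{|T\cup T'|}}{\pi_{|T|}\pi_{|T'|}}\Big]\le\EE\Big[\frac1{\pi_{|T\cap T'|}}\Big]\le\EE\big[D^{|T\cap T'|}\big].
\]
The distance in question is at most $(\EE[L^2]-1)^{1/2}$.
\end{proof}

Let $H$ be an $r$-uniform hypergraph on $[N]$, where $N=k+s$. Choose a uniformly random sequence $a_1,b_1,\dots,a_s,b_s$ of distinct vertices, and put $U=[N]\setminus\{b_1,\dots,b_s\}$. For $I\subseteq[s]$, let $U_I$ be obtained from $U$ by replacing $a_i$ with $b_i$ for each $i\in I$.

\begin{lemma}\label{lem:witness}
Suppose that $H$ has at least one edge, and that all its degrees are less than $p\,e(H)$. Then, with probability $1-o(1)$, either $\{a_1,\dots,a_{s_0}\}$ contains an edge or the numbers $e(H[U_I])$ are not all equal.
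\end{lemma}

\begin{proof}
Let $d(J)$ be the number of edges containing a set $J$. Call $J$ \emph{heavy} if it is non-empty and $d(J)\ge p^{|J|}e(H)$. By assumption, no single vertex is heavy.

\textbf{Case 1:} at least half of the edges have no heavy subset. Let $T$ be a uniformly random such edge. For each $J\subseteq T'$, the probability over $T$ that $J\subseteq T$ is at most $2d(J)/e(H)\le2p^{|J|}$. Apply Lemma~\ref{lem:plant} with $t=s_0$, so that $D=O(k/s_0)$. The sum in that lemma has expectation at most $2((1+pD)^r-1)$, which is $o(1)$ by \eqref{eq:parameters}. Thus a uniformly random $s_0$-set contains an edge with probability $1-o(1)$.

\textbf{Case 2:} more than half of the edges have a heavy subset. Choose such an edge uniformly, and let $T$ be a minimal heavy subset of it. Again $\PP[J\subseteq T]\le2d(J)/e(H)$ for every $J$. Each proper subset $J$ of $T'$ satisfies $d(J)\le p^{|J|}e(H)$. Moreover, $|T'|\ge2$, and deleting one vertex shows that $d(T')\le p^{|T'|-1}e(H)$.

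Apply Lemma~\ref{lem:plant} with $t=s$, so that $D=O(k/s)$ and $pD<1$. The expectation there is at most
\[
2\big((1+pD)^r-1\big)+2pD^2=o(1).
\]
Hence, at the cost of $o(1)$ in total variation, we may first sample $T$ and then choose the sequence $(a_i,b_i)$ conditionally on $T\subseteq\{a_1,\dots,a_s\}$.

Condition on $T$ and on the set $S\subseteq[s]$ for which $T=\{a_i:i\in S\}$, as well as on the vertices $a_i$ with $i\in S$. By symmetry, $(b_1,\dots,b_s)$ is a uniformly random sequence of distinct vertices outside $T$. For $I\subseteq S$, let $h_I$ count the edges of $H[U_I]$ that contain $\{a_i:i\in S\setminus I\}\cup\{b_i:i\in I\}$. Then
\begin{equation}\label{eq:alternating}
\sum_{I\subseteq S}(-1)^{|I|}e(H[U_I])=\sum_{I\subseteq S}(-1)^{|I|}h_I,
\end{equation}
because the contribution of an edge missing both $a_i$ and $b_i$, for some $i\in S$, cancels.

An edge containing $T$ meets $\{b_1,\dots,b_s\}$ with probability at most $rs/k$. So $\EE[d(T)-h_\emptyset]=o(d(T))$. For non-empty $I$, a given edge contains all the $b_i$ with $i\in I$ with probability at most $(r/k)^{|I|}$. By the minimality of $T$,
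\[
\EE\sum_{\emptyset\ne I\subseteq S}h_I\le e(H)\sum_{\emptyset\ne I\subseteq S}p^{|T|-|I|}\Big(\frac rk\Big)^{|I|}\le d(T)\bigg(\Big(1+\frac r{pk}\Big)^r-1\bigg)=o(d(T)).
\]
By Markov's inequality, \eqref{eq:alternating} is positive with probability $1-o(1)$. It would vanish if all the edge counts were equal.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:find}}]
Let $H$ be the hypergraph defined by $N=k+s$ independent samples from $\mu$, and choose the $a_i$ and $b_i$ as above. Let $X$ consist of the samples indexed by $U$, with those indexed by $a_1,\dots,a_s$ listed first. Then $X\sim\mu^k$, and the sets $U_I$ describe a random $(s,1)$-box around $X$. If $e(X)=\ell$, then $e(H)\ge\ell\ge1$.

Suppose first that $H$ has a vertex of degree at least $p\,e(H)$, and fix one. Each edge through it fails to lie in $U$ with probability at most $rs/k=o(1)$. So, with probability $1-o(1)$, this vertex has degree at least $p\,e(H)/2$ in $X$.

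It remains to bound the probability that $e(X)=\ell$ and $H$ has no such vertex. By Lemma~\ref{lem:witness}, this is at most
\[
Q_{s_0}+\PP[e(X)=\ell\text{ and the edge count is non-constant on the box}]+o(1).
\]
The first term is $o(1)$ by Proposition~\ref{prop:small}, \eqref{eq:parameters}, and our assumption that $\PP[e(X)=\ell]\ge1/e$. The second is $O(\sqrt{r^3s/k})=o(1)$ by Proposition~\ref{prop:box}.
\end{proof}

\section{Samples with a vertex of large degree}\label{sec:poisson}

The last ingredient is a small-ball relative of the Poisson-type inequality of Fox, Kwan, and Sauermann~\cite[Theorem 1.8]{FKS}. It holds for any uniformity. It is convenient to let the sample size vary slightly. Put $h=\lceil\log k\rceil$, let $N$ be uniform on $\{k+1,\dots,k+h\}$, and let $Z$ consist of $N$ independent samples from $\mu$.

\begin{proposition}\label{prop:poisson}
Fix $\eta>0$. For an interval $I=[a,a+w]$ with $w>0$, let $\mc E$ be the event that $e(Z)\in I$ and some vertex of $Z$ has degree at least $k^\eta w$. Then $\PP[\mc E]\le1/e+o(1)$ as $k\to\infty$, uniformly in $r,\Omega,\mu,c$, and $I$.
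\end{proposition}

\begin{proof}
Give each sample an independent uniform time stamp in $[0,1]$. Since the stamps are almost surely distinct, we can regard a sample sequence as a finite subset of $\Omega\times[0,1]$. Fix an integer $B\ge2$, and define the scales $\theta_j=(B+2)^jw$ for $j\ge0$.

For a finite set $Y$, let $C_j(Y)$ consist of the points $v\notin Y$ for which the following hold in $Y\cup\{v\}$:
\begin{itemize}
\item the number of edges lies in $I$;
\item $v$ has degree at least $\theta_{j+1}$;
\item every point later than $v$ has degree less than $\theta_j$.
\end{itemize}
Let $\Lambda_j(Y)$ be $k$ times the measure of $C_j(Y)$. Let $E_j$ be the event that $v\in C_j(Z\setminus\{v\})$ for some $v\in Z$; there is at most one such $v$. The gap between $\theta_j$ and $\theta_{j+1}$ gives the following uniqueness property, which replaces the antichain in \cite{GK}.

\begin{claim}\label{cl:unique}
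Every finite set with distinct time stamps has at most one partition $Y\cup V$ such that $|V|\le B$, $V\subseteq C_j(Y)$, and $C_j(Y)\ne\emptyset$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $Y\cup V$ and $Y'\cup V'$ are two such partitions. Let $v$ be the earliest point of $V\triangle V'$, and say that $v\in V\setminus V'$. The points of $Y\cup\{v\}$ outside $Y'$ are those of $V'\setminus V$. There are at most $B$ of them, and all are later than $v$, so each has degree less than $\theta_j$ in $Y\cup\{v\}$. Deleting them shows that $e(Y')\ge a-B\theta_j$. However, $C_j(Y')\ne\emptyset$ implies that
\[
e(Y')\le a+w-\theta_{j+1}<a-B\theta_j. \qedhere
\]
\end{proof}

Write $\EE_n$ for expectation over a sample of $n$ points. Counting the partitions in Claim~\ref{cl:unique} for such a sample gives
\[
\sum_{b=0}^B\binom nb\,\EE_{n-b}\big[\one[\Lambda_j>0]\,(\Lambda_j/k)^b\big]\le1 .
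\]
Sum this over $k\le n<k+h+B$. Keep only the terms with $k\le n-b<k+h$, for which $\binom nb\ge k^b/b!$. If $Y$ is a sample of $N-1$ points, we obtain
\begin{equation}\label{eq:weights}
\EE\bigg[\one[\Lambda_j(Y)>0]\sum_{b=0}^B\frac{\Lambda_j(Y)^b}{b!}\bigg]\le1+\frac Bh .
\end{equation}
Define
\[
\kappa_B=\inf_{\lambda>0}\frac1\lambda\sum_{b=0}^B\frac{\lambda^b}{b!}.
\]
As $B\to\infty$, we have $\kappa_B\to\min_{\lambda>0}e^\lambda/\lambda=e$. Indeed, the term $b=2$ deals with $\lambda\ge2e$, and the series converges uniformly on $[0,2e]$. Also, $\PP[E_j]=\EE[N\Lambda_j(Y)/k]$ by symmetry. Thus \eqref{eq:weights} gives, for large $k$ and uniformly in $j$,
\begin{equation}\label{eq:gap}
\PP[E_j]\le1/\kappa_B+o(1),\qquad\EE[\Lambda_j(Y)^2]\le3.
\end{equation}

We next show that there is usually a gap. Let $M$ be the largest integer with $\theta_{M+1}\le k^\eta w$, so that $M$ has order $\log k$. Define $\Lambda_j'\le\Lambda_j$ and $E_j'\subseteq E_j$ by additionally requiring $v$ to have degree less than $\theta_{j+2}$. If $\Lambda'_j(Y)>0$, then
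\[
\theta_{j+1}-w\le a-e(Y)<\theta_{j+2}.
\]
For a given $Y$, this holds for at most two values of $j$. By Cauchy--Schwarz and \eqref{eq:gap},
\begin{equation}\label{eq:nogap}
\sum_{j=0}^{M-1}\PP[E_j']\le(1+o(1))\,\EE\bigg[\Big(2\sum_{j=0}^{M-1}\Lambda_j(Y)^2\Big)^{1/2}\bigg]\le3\sqrt M .
\end{equation}

Now reveal $Z$ without its time stamps, and suppose that $\mc E$ holds. Let $n_j$ be the number of vertices of degree at least $\theta_j$, so that $2k\ge n_0\ge\dots\ge n_{M+1}\ge1$. Put $t_j=n_{j+1}/n_j$. The last of the $n_j$ vertices is uniformly distributed among them. Hence $E_j$ has conditional probability $t_j$, and $E_j'$ has conditional probability $t_j(1-t_{j+1})$.

Let $\beta=M^{-1/4}$. For each $0\le j<M$ we have
\[
1\le t_{j+1}+\beta^{-1}t_j(1-t_{j+1})+\one[t_j<\beta].
\]
Since $t_0\cdots t_{M-1}\ge1/(2k)$, at most $\log(2k)/\log(1/\beta)$ of these indices satisfy $t_j<\beta$. Average over $j$, multiply by the indicator of $\mc E$, and take expectations. Using \eqref{eq:gap} and \eqref{eq:nogap}, we get
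\[
\PP[\mc E]\le\frac1{\kappa_B}+o(1)+\frac3{\beta\sqrt M}+\frac{\log(2k)}{M\log(1/\beta)}=\frac1{\kappa_B}+o(1).
\]
Since $B$ can be arbitrarily large, the proposition follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We may assume that $\PP[e(X)=\ell]\ge1/e$. By Proposition~\ref{prop:find}, it suffices to bound the probability that $e(X)=\ell$ and $X$ has a vertex of degree at least $p\ell/2$.

Extend $X$ to $Z$ by adding $N-k$ independent samples. Given $Z$ up to reordering, the added positions form a uniformly random set. So each edge of $Z$ fails to lie in $X$ with probability at most $rh/k$. By Markov's inequality, with probability $1-o(1)$,
\[
e(X)\ge(1-k^{\gamma+\zeta-1})\,e(Z).
\]
If this holds and $e(X)=\ell$, then $e(Z)\in[\ell,\ell+w]$, where $w=2k^{\gamma+\zeta-1}\ell$. Degrees do not decrease on passing to $Z$, and for large $k$ we have
\[
\frac{p\ell/2}{w}=\frac14k^{1-7\gamma-5\zeta}\ge k^\zeta .
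\]
Proposition~\ref{prop:poisson}, with $\eta=\zeta$, now gives $\PP[e(X)=\ell]\le1/e+o(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{A restriction on the uniformity is necessary}
The following layered construction, in the spirit of Pikhurko's recursive Tur\'an systems~\cite{Pik}, shows that $\ind_{k-1}(k,1)\to1$.

Fix $\lambda>0$ and an integer $M$, and put $L_j=k^{j/(M+1)}$. Independently give each vertex level $j\in[M]$ with probability $L_j/k$, and level $\infty$ otherwise. For each $j\in[M]$, independently declare each set of vertices to be \emph{$j$-marked} with probability $\lambda/L_j$. Write $S_j$ for the set of vertices of $S$ of level at most $j$. A vertex $v\in S$ of level $j\le M$ is \emph{active in $S$} if $S_j\setminus\{v\}$ is $j$-marked. Make a $(k-1)$-set $S$ an edge if, for some $j$, the set $S_j$ is $j$-marked and $S$ has no active vertex of level less than $j$.

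Let $X$ be a $k$-set. With probability $1-o(1)$, no $X_j$ is $j$-marked, and neither is any $X_j\setminus\{v\}$ with $v\in X$ of level less than $j$. In that case, $X\setminus\{v\}$ is an edge exactly when $v$ is active and no vertex of lower level is active. The numbers of active vertices at the $M$ levels converge to independent Poisson variables with mean $\lambda$. So the probability that $X$ spans exactly one edge tends to $\sum_{j=1}^M\lambda e^{-j\lambda}$. This approaches $1$ if we let $M\to\infty$ and then $\lambda\to0$.

\subsection{The optimal exponent}
It would be interesting to find the supremum of the exponents $\gamma$ for which Theorem~\ref{thm:main} holds. The value $1/8$ comes from balancing the error terms in \eqref{eq:parameters}, and can probably be increased. There is a natural limit to the method at $r\approx\sqrt k$, where Lemma~\ref{lem:label} ceases to control the effect of resampling even a single vertex.

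\end{document}
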